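# A short proof of Hamaguchi's characterization of open-loop consumption–investment equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamaguchi characterized the open-loop equilibria of a consumption–investment problem with general discounting in an incomplete market by a forward–backward SDE. He deduced that they are the optimizers of a time-consistent problem. We give a short proof of the necessary condition, the verification theorem, the equivalence and uniqueness. All four follow from one identity for the gain of a perturbation. The hard direction, necessity, reduces to a bound on the mean of a Taylor remainder and one application of Fatou's lemma.

## 1. The theorem

### Setting

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with its augmented filtration, and write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. Let $\mathcal H\subset\mathbb R^d$ be the span of the first $d_1$ coordinate vectors. Write $z^{\mathcal H}$ and $z^{\mathcal O}$ for the projections of $z$ on $\mathcal H$ and $\mathcal H^\perp$. Fix $x\in\mathbb R$ and $p>1$. A prime on an exponent denotes its conjugate. The data are those of [3]:

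- The interest rate $r$ and the $\mathcal H$-valued excess return $\theta$ are bounded and predictable. (Our $\theta$ is $\theta^{\mathcal H}$ in [3].) Put $B_t=\exp\int_0^tr_s\,ds$.
- The income $e$ is predictable with $\int_0^T|e_s|\,ds<\infty$ a.s. The terminal payment $E$ is $\mathcal F_T$-measurable.
- The discount functions $\lambda_1,\lambda_2$ are continuous and positive on $\{0\le t\le s\le T\}$, with $\lambda_i(t,t)=1$.
- The utilities $U_1,U_2:\mathbb R\to\mathbb R$ are three times differentiable, strictly increasing and strictly concave, with $U_i'(-\infty)=\infty$ and $U_i'(\infty)=0$.

The paper [3] divides by $U_2''$ and applies Itô's formula to $U_2'$ and its inverse. In statements about the forward–backward system we therefore read its hypotheses as including $U_2''<0$ and $U_2\in C^3$. This reading is used only in Proposition 3, and part (C) of the theorem does not need it.

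A *strategy* is a predictable $\mathbb R\times\mathcal H$-valued process $u=(c,\pi)$ with
$$[u]:=\int_0^T|c_s|\,ds+\Big(\int_0^T|\pi_s|^2ds\Big)^{1/2}<\infty\quad\text{a.s.}$$
Equalities between strategies or integrands are meant $ds\otimes\mathbb P$-a.e. The wealth of $u$ solves
$$dX=(rX+\pi\cdot\theta+e-c)\,ds+\pi\cdot dW,\qquad X_0=x,\tag{1}$$
and we put $G=X_T+E$. Adding a strategy $w=(a,b)$ to $u$ changes the wealth by
$$\xi^w_s=B_s\int_0^sB_\tau^{-1}\big((b_\tau\cdot\theta_\tau-a_\tau)\,d\tau+b_\tau\cdot dW_\tau\big).$$
A *spike* is a strategy $w_\varepsilon=v\mathbf 1_{[t,t+\varepsilon)}$, where $0<\varepsilon<T-t$ and $v$ is bounded, $\mathcal F_t$-measurable and $\mathbb R\times\mathcal H$-valued.

With $M_i(y;h)=\max_{|z|\le h}|U_i''(y+z)|$, define the following classes.

- $u\in\Pi_0$ if $\mathbb E\big[\int_0^T|U_1(c)|\,ds+|U_2(G)|\big]<\infty$.
- $u\in\Pi_1$ if $u\in\Pi_0$ and $\mathbb E\big[\int_0^TU_1'(c)^p\,ds+U_2'(G)^p\big]<\infty$.
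- $u\in\Pi_2$ if $u\in\Pi_1$ and there is $q>1$ with two properties. First, $\mathbb E\int_0^TM_1(c;h)^q\,ds<\infty$ for all $h\ge0$. Second, for each $t$ and $v$, the family $\{M_2(G;|\xi_T^{w_\varepsilon}|)^q\}_\varepsilon$ is uniformly integrable.
- $u\in\Pi_3$ if $u\in\Pi_0$ and $[u]\in L^{p'}$.

These are the classes $\Pi_0^x$, $\Pi_1^{x,p}$, $\Pi_2^{x,p}$ and $\Pi_3^{x,p/(p-1)}$ of [3]. Put $m(s)=1/\lambda_2(s,T)$ and
$$R_t(u)=\mathbb E_t\Big[\int_t^T\lambda_1(t,s)U_1(c_s)\,ds+\lambda_2(t,T)U_2(G)\Big],\qquad J(u)=\mathbb E\Big[\int_0^Tm(s)U_1(c_s)\,ds+U_2(G)\Big].$$
A strategy $u\in\Pi_0$ is an *equilibrium* if, for every $t<T$ and every $v$,
$$\limsup_{\varepsilon\downarrow0}\frac{R_t(u+w_\varepsilon)-R_t(u)}{\varepsilon}\le0\quad\text{a.s.}$$
It is *optimal* if it belongs to $\Pi_3$ and maximizes $J$ there.

### The forward–backward system

Write $V=X+Y$, $\varphi=(U_2'/U_2'')(V)$ and $\psi=(U_2'''/U_2'')(V)$. Consider
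$$dY=Z\cdot dW-\big(rX+\pi\cdot\theta+e-c+r\varphi+\tfrac12\psi|\pi+Z|^2\big)ds,\qquad Y_T=E,\tag{2}$$
$$c_s=(U_1')^{-1}\big(\lambda_2(s,T)U_2'(V_s)\big),\qquad \pi=-\varphi\theta-Z^{\mathcal H}.\tag{3}$$
Substituting (3) into (1) and (2) gives the system (3.3) of [3]:
$$\begin{aligned}
dX&=F\,ds-(\varphi\theta+Z^{\mathcal H})\cdot dW,& X_0&=x,\\
dY&=Z\cdot dW-\big(F+r\varphi+\tfrac12\psi(\varphi^2|\theta|^2+|Z^{\mathcal O}|^2)\big)ds,& Y_T&=E,
\end{aligned}\tag{4}$$
where $F=rX-\varphi|\theta|^2-\theta\cdot Z^{\mathcal H}+e-(U_1')^{-1}(\lambda_2(\cdot,T)U_2'(V))$.

In a *solution* of (2) or (4), we require that $X,Y$ are continuous and adapted, that $Z$ is predictable with $\int_0^T|Z|^2ds<\infty$ a.s., and that $\sup_sU_2'(V_s)\in L^p$.

**Theorem** (Hamaguchi [3, Theorems 3.1, 4.1 and 5.3]).

**(A)** *If $u\in\Pi_2$ is an equilibrium with wealth $X$, then (2) has a solution $(Y,Z)$ for which (3) holds. In particular, $(X,Y,Z)$ solves (4).*

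**(B)** *Let $(X,Y,Z)$ solve (4), and define $u=(c,\pi)$ by (3). Suppose that $\mathbb E[\int_0^T|U_1(c)|\,ds+|U_2(X_T+E)|]<\infty$. Then $u\in\Pi_1$, its wealth is $X$, and it is an equilibrium.*

**(C)** *A strategy in $\Pi_2\cap\Pi_3$ is an equilibrium if and only if it is optimal. This class contains at most one equilibrium.*

### Previous work

Hu, Jin and Zhou [6] characterized open-loop equilibria of linear–quadratic problems, using a second-order adjoint equation and a stochastic Lebesgue differentiation theorem. Hu, Huang and Li [5] added control constraints. Alia, Chighoub, Khelfallah and Vives [2] treated consumption and investment in a complete market. Alia [1] reduced a non-exponentially discounted problem to a time-consistent one. As explained in [3], the hypotheses of [1] and [2] do not cover the present model.

The only proof I know of the theorem above is Hamaguchi's. For (A), it computes almost sure limits of conditional expectations for the first-order terms and for a majorant of the second-order terms [3, Lemmas 3.4 and 3.5]. This takes conditional moment estimates, a differentiation lemma of Wang [3, Lemma 3.3], and four successive extractions of sequences. The limits are then tested against random directions. Part (C) is deduced from (A) and (B), with an auxiliary discount function and a time-consistency lemma.

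### What is new

The contribution is the proof.

1. **Necessity needs only a bound on the mean of the remainder.** We take positive parts and apply Fatou's lemma, so no limit of the remainder has to be found. The fixed sequence $\varepsilon=1/n$ and deterministic directions suffice. The two limit lemmas, the conditional moment estimates and all subsequence extractions disappear. The only differentiation theorem we quote is Lebesgue's on the real line.
2. **Equilibrium and optimality are treated together.** One identity shows that each is equivalent to the vanishing of the same process $g$. Thus (C) no longer depends on (A), (B) or the system (4).
3. **The forward–backward system enters once,** as a change of variables at the end. No existence or uniqueness theorem for backward SDEs is quoted.

Several ingredients are borrowed. The adjoint process, the concavity argument and localization on an $\mathcal F_t$-event are classical, and all are used in [3]. The condition $g=0$ appears in [3, Remark 3.7] as a consequence of (A). The change of variables is due to Horst, Hu, Imkeller, Réveillac and Zhang [4]. Sending the amplitude of a spike to zero is used in [3] and [5], and [5] uses Fatou's lemma in its differentiation theorem.

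From stochastic calculus we use Itô's formula, Brownian martingale representation, and the Doob and Burkholder–Davis–Gundy (BDG) inequalities.

## 2. One identity

Fix $u\in\Pi_1$ and let
$$\alpha_t=B_t^{-1}\,\mathbb E_t[B_TU_2'(G)].$$
The martingale $B\alpha$ is continuous with a strictly positive terminal value, so $\alpha$ has strictly positive paths. Martingale representation, Doob and BDG give a predictable $\beta$ with
$$d\alpha=-r\alpha\,ds+\beta\cdot dW,\qquad \sup_s\alpha_s+\Big(\int_0^T|\beta|^2ds\Big)^{1/2}\in L^p.\tag{5}$$
Define the predictable $\mathbb R\times\mathcal H$-valued process
$$g=\big(mU_1'(c)-\alpha,\ \ \alpha\theta+\beta^{\mathcal H}\big)\in L^1(ds\otimes\mathbb P).$$

Let $w=(a,b)$ be a strategy and write $\xi=\xi^w$. Since $B$, $B^{-1}$ and $\theta$ are bounded, BDG gives
$$\big\|\sup_s|\xi_s|\big\|_{L^k}\le C_k\big\|[w]\big\|_{L^k}\qquad(1\le k<\infty).\tag{6}$$
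The product rule gives
$$d(\alpha\xi)=\big((\alpha\theta+\beta^{\mathcal H})\cdot b-\alpha a\big)ds+(\alpha b+\xi\beta)\cdot dW.\tag{7}$$
Suppose that $[w]\in L^{p'}$. By (5), (6) and Hölder's inequality, the drift in (7) lies in $L^1(ds\otimes\mathbb P)$, and $(\int_0^T|\alpha b+\xi\beta|^2ds)^{1/2}\in L^1$. So the stochastic integral in (7) is a martingale.

Suppose also that $w=0$ before time $t$ and that $\mathbb E\int_0^TU_1'(c)|a|\,ds<\infty$. All spikes at $t$ meet these conditions. For a positive continuous weight $\mu$ on $[t,T]$, define the gain
$$\Delta_t^\mu(w)=\mathbb E_t\Big[\int_t^T\mu\,\big(U_1(c+a)-U_1(c)\big)ds+U_2(G+\xi_T)-U_2(G)\Big].$$
It covers both problems. With $m_t(s)=\lambda_1(t,s)/\lambda_2(t,T)$,
$$R_t(u+w)-R_t(u)=\lambda_2(t,T)\,\Delta_t^{m_t}(w),\qquad J(u+w)-J(u)=\mathbb E\,\Delta_t^m(w).$$
The two weights agree where a spike starts: $m_t(t)=m(t)$.

Let $D_i(y,z)=U_i(y)+U_i'(y)z-U_i(y+z)$. By strict concavity and Taylor's formula,
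$$0\le D_i(y,z)\le M_i(y;|z|)\,z^2,\qquad D_i(y,z)=0\iff z=0.\tag{8}$$
Define the remainder
$$\rho^\mu(w)=\int_t^T\mu\,D_1(c,a)\,ds+D_2(G,\xi_T)\ge0.$$
The expression inside the expectation defining $\Delta_t^\mu(w)$ equals $\int_t^T\mu U_1'(c)a\,ds+\alpha_T\xi_T-\rho^\mu(w)$. Since $\xi_t=0$, equation (7) yields
$$\boxed{\ \Delta_t^\mu(w)=\mathbb E_t\Big[\int_t^T\big(g\cdot w+(\mu-m)U_1'(c)\,a\big)ds-\rho^\mu(w)\Big].\ }\tag{9}$$
The time integral in (9) is integrable, so all the gains above are well defined in $[-\infty,\infty)$.

## 3. Equilibrium and optimality both mean $g=0$

**Proposition 1.** *Let $u\in\Pi_1$ and $g=0$. Then $u$ is an equilibrium. If also $u\in\Pi_3$, then $u$ is the unique optimal strategy.*

*Proof.* We have $U_1'(c)=\alpha/m\le N$, where $N=\sup_s\alpha_s/m(s)\in L^p$. For a spike at any $t<T$, dropping $\rho$ from (9) gives
$$\varepsilon^{-1}\Delta_t^{m_t}(w_\varepsilon)\le|v|\,\mathbb E_t[N]\,\max_{[t,t+\varepsilon]}|m_t-m|\longrightarrow0.$$
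So $u$ is an equilibrium.

Now let $u$ and $u+w$ belong to $\Pi_3$. Then $[w]\in L^{p'}$ and $\int_0^TU_1'(c)|a|\,ds\le N[w]\in L^1$. By (9) with $t=0$,
$$J(u+w)-J(u)=-\mathbb E\,\rho^m(w)\le0.$$
By (8), equality forces $a=0$ and $\xi_T=0$. In that case (7) makes $\alpha\xi$ a martingale with terminal value $0$. Hence $\xi\equiv0$, and its quadratic variation $\int_0^T|b|^2ds$ vanishes. Thus $w=0$. ∎

For the converse we use a standard fact. If $f\in L^1(ds\otimes\mathbb P)$, then for almost every $t$,
$$n\int_t^{t+1/n}f_s\,ds\longrightarrow f_t\quad\text{in }L^1(\mathbb P).\tag{10}$$
To see this, we may assume $f\ge0$. Lebesgue's differentiation theorem on each path, together with Fubini, gives almost sure convergence for almost every $t$. Lebesgue's theorem for $s\mapsto\mathbb Ef_s$ gives convergence of the means to $\mathbb Ef_t<\infty$ for almost every $t$. For nonnegative variables these two convergences imply convergence in $L^1$ (Scheffé's lemma).

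**Proposition 2.** *If $u\in\Pi_2$ is an equilibrium, or is optimal, then $g=0$.*

*Proof.* Fix $t<T$ at which (10) holds for $g$, $U_1'(c)$ and $M_1(c;1)$. Almost every $t$ qualifies. Take $\mu=m_t$ in the equilibrium case and $\mu=m$ in the optimal case. Fix a deterministic unit vector $v\in\mathbb R\times\mathcal H$. For integers $n>1/(T-t)$, put
$$I_n=[t,t+1/n),\qquad w^n=v\mathbf 1_{I_n},\qquad \zeta_n=\xi_T^{w^n}.$$

*Step 1: a bound on the mean of the remainder.* Let
$$Q_n=n\int_{I_n}\big(U_1'(c)+\mu M_1(c;1)\big)ds+n\,M_2(G;|\zeta_n|)\,\zeta_n^2.$$
The first term has bounded mean by the choice of $t$. The mean of the second is at most
$$\|M_2(G;|\zeta_n|)\|_{L^q}\cdot n\|\zeta_n\|_{L^{2q'}}^2.$$
The first factor is bounded because $u\in\Pi_2$. The second is bounded by (6), because $[w^n]\le2n^{-1/2}$. Hence $K:=\sup_n\mathbb EQ_n<\infty$.

Fix $\delta\in(0,1]$. Since $\xi^w$ is linear in $w$ and $M_i(y;\cdot)$ is nondecreasing, (8) gives
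$$\rho^\mu(\delta w^n)+\delta^2\int_{I_n}U_1'(c)\,ds\le\frac{\delta^2Q_n}{n}.\tag{11}$$

*Step 2: the gains $\Delta_n:=\Delta_t^\mu(\delta w^n)$ satisfy $n\Delta_n^+\to0$ a.s.* For an equilibrium this follows from the definition. If $u$ is optimal, let $A=\{\Delta_n>0\}\in\mathcal F_t$ and $\tilde u=u+\mathbf 1_A\delta w^n$. This perturbation is bounded, and its remainder $\mathbf 1_A\rho^m(\delta w^n)$ is integrable by (11). So $\tilde u\in\Pi_3$, and
$$\mathbb E\Delta_n^+=J(\tilde u)-J(u)\le0.$$

*Step 3: Fatou's lemma.* For all large $n$ we have $|\mu-m|\le\delta$ on $I_n$. Then (9) and (11) give
$$\frac n\delta\,\Delta_n\ge\mathbb E_t\Big[n\int_{I_n}g_s\cdot v\,ds-\delta Q_n\Big].$$
Since $g_t$ is $\mathcal F_t$-measurable, it follows that
$$(g_t\cdot v)^+\le\frac n\delta\,\Delta_n^++\mathbb E_t\Big[\,\Big|n\int_{I_n}g_s\,ds-g_t\Big|+\delta Q_n\Big].$$
The first term on the right tends to $0$ a.s. by Step 2. So $(g_t\cdot v)^+$ is at most the lower limit of the second term, which is nonnegative. Fatou's lemma and (10) give
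$$\mathbb E(g_t\cdot v)^+\le\delta K.$$
The constant $K$ does not depend on $\delta$, so $g_t\cdot v\le0$ a.s. Taking for $v$ each coordinate vector and its negative gives $g_t=0$ a.s. ∎

**Proof of (C).** On $\Pi_2\cap\Pi_3$, Propositions 1 and 2 show that being an equilibrium and being optimal are each equivalent to $g=0$. Uniqueness is part of Proposition 1. ∎

## 4. The forward–backward system

**Proposition 3.** *Let $u\in\Pi_1$ have wealth $X$. Then (2) has exactly one solution $(Y,Z)$, given by*
$$U_2'(X+Y)=\alpha,\qquad U_2''(X+Y)(\pi+Z)=\beta.\tag{12}$$
*For this solution, (3) holds if and only if $g=0$.*

*Proof.* Put $V=X+Y$ and $\sigma=\pi+Z$. Adding (1) to (2) shows that (2) is equivalent to
$$dV=\sigma\cdot dW-\big(r\varphi+\tfrac12\psi|\sigma|^2\big)ds,\qquad V_T=G.$$
For any Itô process with $dV=\gamma\,ds+\sigma\cdot dW$, Itô's formula reads
$$dU_2'(V)=U_2''(V)\big((\gamma+\tfrac12\psi|\sigma|^2)\,ds+\sigma\cdot dW\big).$$
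So, for such a process, (2) is equivalent to
$$dU_2'(V)=-rU_2'(V)\,ds+U_2''(V)\,\sigma\cdot dW,\qquad V_T=G.\tag{13}$$

The map $U_2'$ is a $C^2$ diffeomorphism of $\mathbb R$ onto $(0,\infty)$. Hence $V=(U_2')^{-1}(\alpha)$ is an Itô process with $\sigma=\beta/U_2''(V)$. By (5), it satisfies (13) and $\sup_sU_2'(V_s)\in L^p$. This proves existence.

Conversely, for any solution, (13) makes $BU_2'(V)$ a local martingale with integrable supremum. It is therefore a martingale, with terminal value $B_TU_2'(G)$. Thus $U_2'(V)=\alpha$, and comparing (13) with (5) gives (12).

Finally, (12) gives
$$g=\Big(\frac{U_1'(c)}{\lambda_2(\cdot,T)}-U_2'(V),\ \ U_2''(V)\big(\varphi\theta+\pi+Z^{\mathcal H}\big)\Big),$$
which vanishes exactly when (3) holds. ∎

**Proof of (A).** Proposition 2 gives $g=0$. Now apply Proposition 3. ∎

**Proof of (B).** The processes $c$ and $\varphi$ are continuous, so (3) defines a strategy $u$. With this $u$, the system (4) is (1) and (2). In particular, $X$ is the wealth of $u$, and $u\in\Pi_0$ by hypothesis. Since $U_1'(c)=\lambda_2(\cdot,T)U_2'(V)$ and $G=V_T$, the condition $\sup_sU_2'(V_s)\in L^p$ gives $u\in\Pi_1$. Proposition 3 gives $g=0$, and Proposition 1 shows that $u$ is an equilibrium. ∎

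This completes the proof of the theorem.

## 5. Two remarks on the hypotheses

**What the proof uses.** Sections 2 and 3, and hence (C), need only strictly increasing, strictly concave $C^2$ utilities. They use neither third derivatives nor the Inada conditions. In (A) and (C), the class $\Pi_2$ can be replaced by the class of $u\in\Pi_1$ such that
$$\mathbb E\int_0^TM_1(c_s;1)\,ds<\infty\qquad\text{and}\qquad\sup_n\,n\,\mathbb E\big[M_2(G;|\zeta_n|)\,\zeta_n^2\big]<\infty.$$
The second condition is needed only for almost every $t$ and for the $2(d_1+1)$ signed coordinate vectors $v$.

**Some such condition is necessary.** Part (A) is false with $\Pi_1$ in place of $\Pi_2$. Take $d=d_1=1$, $\theta=1$, $x=r=e=E=0$, $\lambda_1=\lambda_2=1$ and $U_1(y)=U_2(y)=-\exp(e^{-y})$. The strategy $u=0$ belongs to $\Pi_1$. Consider a spike with $v=(\kappa,\eta)$. On $\{\eta\ne0\}$, the terminal wealth is conditionally a nondegenerate Gaussian, so the gain is $-\infty$. On $\{\eta=0\}$, the gain is at most $0$ by concavity. Thus $u$ is an equilibrium. But $g=(0,U_2'(0))\ne0$, so by Proposition 3 the conclusion of (A) fails.
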